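\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mt}{\widetilde M}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A fixed point theorem for compact LCK manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Lee class of a compact LCK manifold bounds the expansion of every fixed point free action of its fundamental group by similarities of a Hilbert space. If the bound fails, the anti-Lee form of a conformal metric is integrable and the manifold is an Inoue surface, possibly blown up. As applications we obtain a vanishing theorem for the first Morse--Novikov cohomology and topological lower bounds for the Lee class.
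\end{abstract}

\maketitle

\section{Introduction}
A Hermitian manifold $(M,J,g)$ of dimension $2n+2$ is locally conformal Kähler (LCK) when its fundamental form satisfies
\[
d\Omega=\theta\wedge\Omega
\]
for a closed $1$-form $\theta$, the Lee form. It is called strict when $\theta$ is not exact. The universal cover of $M$ carries a Kähler metric, which each deck transformation $\gamma$ multiplies by a constant $\chi(\gamma)$. To know the character $\chi$ is to know the Lee class $[\theta]$.

A basic problem is to understand how the Lee class and the topology of a compact LCK manifold constrain each other. For locally conformal symplectic structures there is no such constraint, since on a closed almost complex manifold every nonzero class is a Lee class \cite{BM}. In this paper we show that the Lee class of an LCK metric cannot be small compared with the expansion present in the fundamental group.

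Our starting point is the class of integrable LCK manifolds of Cappelletti-Montano, De Nicola and Yudin \cite{CDY}, in which the kernel of the anti-Lee form $\eta=-\theta\circ J$ is a foliation. The models are Tricerri's metrics on Inoue surfaces \cite{Tri}. We will see that integrability is forced by a condition on the pair $(\pi_1(M),\chi)$ alone.

The usual way to relate the Lee class to the topology is through the Morse--Novikov cohomology $H^\bullet_{t\theta}(M)$ of the differential $d-t\theta\wedge$. It vanishes for real $t\neq0$ on Vaisman manifolds \cite{LLMP}, and it has been computed for the known surfaces \cite{Oti} and for Oeljeklaus--Toma manifolds \cite{IO}. Lee classes of surfaces were studied in \cite{AD}, and Brunella \cite{Bru} characterized Inoue surfaces by automorphic pluriharmonic functions. Results valid for all compact LCK manifolds are very recent. The class of $d^c\theta$ is pseudoeffective by \cite{GO,PSY}, which restricts the direction of the Lee class but not its size. Pan and Sheng \cite{PS} proved the $dd^c$-lemma and the hard Lefschetz theorem for $t$ outside a locally finite set, whose location is not determined. Kanda \cite{Kan} had conjectured the hard Lefschetz theorem at one prescribed value of $t$ in each degree.

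Our main result is Theorem~\ref{main}. Let $M^{2n+2}$ be a compact strict LCK manifold that is not an Inoue surface or a blow-up of one. We prove that every action of $\pi_1(M)$ on a Hilbert space satisfying
\[
\|\gamma x-\gamma x'\|=\chi(\gamma)^{-s}\,\|x-x'\|,\qquad s>0,\quad s\ge\frac{n-1}{2},
\]
has a fixed point. Nothing is assumed about the metric or the rank of $\chi$. In particular,
\[
H^1_{t\theta}(M)=0\qquad\text{if }\ \re t<0\ \text{ and }\ \re t\le-\frac{n-1}{2},
\]
and Kanda's conjecture holds in degree one. If the image of $\chi$ is generated by $c<1$, the eigenvalues of the monodromy on the first homology of the cyclic cover are algebraic integers with
\[
|\lambda|\le c^{-(n-1)/2}.
\]
Thus an eigenvalue outside the unit circle gives a lower bound for the Lee class, and this bound does not depend on the complex structure.

The proof rests on the Bochner formula of Siu and Sampson \cite{Siu80,Sam}, with infinite dimensional targets as in the theory of Kähler groups (see for instance \cite{DP}). For LCK manifolds this formula was used by Kokarev \cite{Kok}, on surfaces and under an additional condition on $\nabla\theta$. In general the integration by parts works for just one exponent, $s=(n-1)/2$. We reach this exponent from any larger one by means of Schoenberg's Gaussian embedding \cite{Sch}, applied at all scales at once.

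Section~2 fixes the notation. In Section~3 we show that an action without fixed points yields a conformal metric with $\eta\wedge d\eta=0$. In Section~4 we deduce from this equation the existence of an automorphic pluriharmonic function. In Section~5 we use leafwise Hodge theory and Galois conjugation to show that such a function exists only in dimension four. For almost abelian solvmanifolds with invariant structures, the restriction to dimension four is due to Andrada and Origlia \cite{AO}. Section~6 contains the main theorem and its applications, and the last section says what remains open.

\section{Preliminaries}
Throughout, $(M,J,g)$ is a compact connected strict LCK manifold of dimension $2n+2\ge4$, with $\Omega=g(J\cdot,\cdot)$. We write $\Mt$ for the universal cover, $\Gamma$ for its deck group, and $d^c=i(\db-\partial)$. Fix a function $\varphi$ on $\Mt$ with $\theta=d\varphi$. Then $\eta=d^c\varphi$, the form $\omega=e^{-\varphi}\Omega$ is Kähler, and $\gamma^*\omega=\chi(\gamma)\omega$ for a nontrivial character $\chi\colon\Gamma\to\R_{>0}$.

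\begin{definition}
A form $\alpha$ on $\Mt$ has \emph{weight} $t\in\C$ if $\gamma^*\alpha=\chi(\gamma)^t\alpha$ for all $\gamma\in\Gamma$.
\end{definition}

Multiplication by $e^{-t\varphi}$ identifies the forms on $M$ with the forms of weight $t$, and $d-t\theta\wedge$ with $d$. Hence the forms of weight $t$ compute $H^\bullet_{t\theta}(M)$. Forms of weight zero descend to $M$, where we can integrate them and use Stokes' theorem.

\begin{definition}
An LCK metric is \emph{weakly integrable} if $\eta\wedge d\eta=0$.
\end{definition}

This is the condition of \cite{CDY}, except that $\eta$ may have zeros. As $d\eta$ has type $(1,1)$, it is equivalent to $\theta\wedge d\eta=0$.

Let $\Delta$ be the Laplacian of $\omega$, with the sign for which $dd^cf\wedge\omega^n$ is a positive constant times $\Delta f\,\omega^{n+1}$. It lowers the weight by one, and the word harmonic refers to it. We will often use the Hodge--Riemann relation for a $(1,1)$-form $\beta$:
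\begin{equation}\label{HR}
\beta\wedge\omega^n=0\quad\Longrightarrow\quad \beta\wedge\bar\beta\wedge\omega^{n-1}=-c_n|\beta|^2\omega^{n+1},\qquad c_n>0.
\end{equation}
It also holds for forms with values in a Hilbert space. On the other hand, if $\beta\ge0$, then $\beta^2\wedge\omega^{n-1}\ge0$, with equality exactly where $\beta$ has complex rank at most one.

By Gauduchon's theorem \cite{Gau}, some metric $\Omega_0$ conformal to $\Omega$ satisfies $dd^c\Omega_0^n=0$. Writing $\Omega_0^n=G\omega^n$, we get a positive harmonic function $G$ of weight $-n$. It is not constant, since $\chi$ is nontrivial.

\begin{proposition}\label{maxp}
\begin{enumerate}[$(i)$]
\item A continuous subharmonic function of weight $t\in(-n,0)$ is nonpositive.
\item The operator $\Delta$ maps the smooth functions of weight $t$ bijectively onto those of weight $t-1$ if $-n<\re t<0$, and also if $\re t=0$ and $\chi^t\ne1$.
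\end{enumerate}
\end{proposition}
\begin{proof}
Put $p=-t/n\in(0,1)$. The function $G^p$ has weight $t$, and it is superharmonic but not harmonic. Let $f$ be as in $(i)$ and suppose $m=\max_M f/G^p>0$. The subharmonic function $f-mG^p$ attains its maximum, which is zero, so it vanishes. Then $G^p$ is subharmonic, a contradiction.

The operator in $(ii)$ is a scalar elliptic operator on $M$ with real principal symbol, so its index is zero. Let $f$ be in its kernel. In the first case $|f|=0$ by $(i)$. In the second case $|f|^2$ is a subharmonic function on $M$. Hence $df=0$, and $f=0$ because $\chi^t\neq1$.
\end{proof}

We will consider maps from $\Mt$ to a real Hilbert space $\cK$. The maximum principle and the interior elliptic estimates apply to them, as one sees by pairing with unit vectors. Since $\Mt$ has a nonconstant positive superharmonic function, it has a minimal positive Green function $\cG$. This is the increasing limit of the Dirichlet Green functions $\cG_j$ of an exhaustion by smooth compact domains $D_j$.

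\begin{proposition}\label{green}
Let $t\in(-n,0)$, and let $f\colon\Mt\to\cK$ be smooth with $\|\Delta f\|\le Ae^{(1-t)\varphi}$. Then
\[
Pf(p)=f(p)+\int_{\Mt}\cG(p,\cdot)\,\Delta f\;d\mathrm{vol}_\omega
\]
is harmonic. It satisfies $\sup\|Pf\|\le\sup\|f\|$ and $\|Pf-f\|\le CAe^{-t\varphi}$, where $C$ does not depend on $f$. The operator $P$ commutes with $\Gamma$ and with continuous affine maps of $\cK$.
\end{proposition}
\begin{proof}
By Proposition~\ref{maxp} there is a function $B\ge0$ of weight $t$ with $\Delta B=-e^{(1-t)\varphi}$. The maximum principle on $D_j$ gives $\int\cG_j(p,\cdot)e^{(1-t)\varphi}\le B(p)$. Hence the integral converges and $\|Pf-f\|\le AB$. The map $f+\int\cG_j\Delta f$ is harmonic on $D_j$ and equals $f$ on the boundary. These maps are locally uniformly bounded and converge to $Pf$, which proves harmonicity and the first inequality. The last claim holds because $\Gamma$ acts by homotheties.
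\end{proof}

\section{Actions by similarities}

\begin{definition}\label{large}
An affine action of $\Gamma$ on a real Hilbert space $\cH$ has \emph{exponent} $s>0$ if $\|\gamma x-\gamma x'\|=\chi(\gamma)^{-s}\|x-x'\|$ for all $\gamma,x,x'$. We call the action \emph{large} if
\begin{enumerate}[$(a)$]
\item $s\ge(n-1)/2$, or
\item $s>(n-1)/4$ and there is an equivariant pluriharmonic map $\Mt\to\cH$.
\end{enumerate}
\end{definition}

In this section we fix a large action without fixed points, and we put
\[
\nu=\frac{n-1}{2s}.
\]

\begin{proposition}\label{initial}
There are a smooth equivariant map $h\colon\Mt\to\cH$ and a number $\kappa\in\{1,2\}$ such that $\nu<\kappa$, and such that $h$ is pluriharmonic if $\kappa=2$.
\end{proposition}
\begin{proof}
A partition of unity gives a smooth equivariant map $h$. This settles the case $s>(n-1)/2$, with $\kappa=1$. In case $(b)$ there is nothing to prove.

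Suppose that $s=(n-1)/2$. We apply Proposition~\ref{green} with $t=-s$ and replace $h$ by $Ph$, which is equivariant and harmonic. The form $\langle d^ch\wedge dd^ch\rangle\wedge\omega^{n-1}$ has weight zero. By Stokes' theorem and \eqref{HR} we get $dd^ch=0$, so we can take $\kappa=2$.
\end{proof}

Since $\nu s<n$, we can fix a number $\mu$ with
\[
\nu<\mu<\min(\kappa,n/s).
\]
Following \cite{Sch}, consider the smooth injective map
\[
E(x)=e^{-\|x\|^2}\sum_{k\ge0}\sqrt{2^k/k!}\;x^{\otimes k},\qquad \langle E(x),E(x')\rangle=e^{-\|x-x'\|^2}.
\]
Let $\cK$ be the closed linear span of $E(\cH)$. Every affine isometry of $\cH$ induces a linear isometry of $\cK$, so each derivative of $E$ is bounded on $\cH$. The third derivatives of the Gaussian vanish at the origin, and therefore
\begin{equation}\label{orth}
\langle DE(X),D^2E(Y,Z)\rangle=0
\end{equation}
at every point, for all $X,Y,Z\in\cH$.

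Choose a smooth function $\rho\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $r>0$ put
\[
f_r=\rho(re^{s\varphi})\,E(rh),\qquad \eps_r=\min(1,re^{s\varphi}).
\]
In this section $O(\eps_r^a)$ denotes a tensor on $\Mt$ whose $g$-norm, and that of each of its covariant derivatives, is at most a constant times $\eps_r^a$. The constants depend neither on $r$ nor on the point.

By equivariance and compactness, each derivative of $h$ is bounded by a constant times $e^{s\varphi}$. Where $\eps_r<1$ we have
\begin{equation}\label{chain}
d^cf_r=r\,DE(d^ch),\qquad dd^cf_r=r\,DE(dd^ch)+r^2D^2E(dh\wedge d^ch).
\end{equation}
It follows that $df_r=O(\eps_r)$ and $dd^cf_r=O(\eps_r^\kappa)$. In particular $\|\Delta f_r\|\le Cr^\mu e^{(1+\mu s)\varphi}$. So Proposition~\ref{green}, with $t=-\mu s$, allows us to define
\[
F_r=Pf_r,\qquad u_r=F_r-f_r .
\]
By dominated convergence, $F_r$ and its derivatives depend continuously on $r$.

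\begin{proposition}\label{estimates}
We have $u_r=O(\eps_r^\mu)$. Each $F_r$ is nonconstant and satisfies $\|F_r\|<1$.
\end{proposition}
\begin{proof}
Proposition~\ref{green} gives $\|F_r\|\le1$ and $\|u_r\|\le C(re^{s\varphi})^\mu$, hence $\|u_r\|\le C\eps_r^\mu$. Moreover $e^{-\varphi}\Delta u_r=-e^{-\varphi}\Delta f_r=O(\eps_r^\mu)$. The operator $e^{-\varphi}\Delta$ is $\Gamma$-invariant, and $\eps_r$ varies by a bounded factor on unit $g$-balls. So the first claim follows from the interior estimates.

Take $\gamma_0$ with $\chi(\gamma_0)>1$. It is a contraction of $\cH$, with a fixed point $x_0$. For $\gamma\in\Gamma$ and $p\in\Mt$, along the sequence $\gamma\gamma_0^kp$ we have $\eps_r\to0$ and $h\to\gamma x_0$. Hence $F_r\to E(r\gamma x_0)$. If $F_r$ were constant, $x_0$ would be fixed by $\Gamma$. Thus $F_r$ is nonconstant, and $\|F_r\|<1$ by the strong maximum principle.
\end{proof}

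For $\gamma\in\Gamma$ and $r'=\chi(\gamma)^sr$, the map $rx\mapsto r'\gamma x$ is an isometry of $\cH$. Hence there is a linear isometry $U$ of $\cK$ with $f_{r'}\circ\gamma=Uf_r$ and $F_{r'}\circ\gamma=UF_r$. So any scalar form $Q_r$ built from inner products of $f_r$, $F_r$ and their derivatives satisfies $\gamma^*Q_{r'}=Q_r$. A change of variable shows that, when it converges,
\begin{equation}\label{mellin}
\int_0^\infty Q_r\,r^{-a}\,\frac{dr}{r}\quad\text{has weight }-as.
\end{equation}
For example, $1-\|F_r\|^2=O(\eps_r^\mu)$. Therefore, for $0<a<\mu$,
\[
V_a=\int_0^\infty\big(1-\|F_r\|^2\big)\,r^{-a}\,\frac{dr}{r}
\]
is a smooth positive function of weight $-as$.

\begin{proposition}\label{pluri}
Every $F_r$ is pluriharmonic.
\end{proposition}
\begin{proof}
The $3$-form
\[
\Xi_r=\langle d^cf_r\wedge dd^cf_r\rangle+\langle d^cu_r\wedge dd^c(2f_r+u_r)\rangle
\]
satisfies $d\Xi_r=\langle dd^cF_r\wedge dd^cF_r\rangle$. We claim that $\Xi_r=O(\eps_r^{2\mu})$. For the second term this follows from Proposition~\ref{estimates}. The first term is $O(\eps_r^2)$, which is enough if $\kappa=1$. If $\kappa=2$, the first term vanishes where $\eps_r<1$, by \eqref{orth} and \eqref{chain}. This proves the claim.

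Next we show that
\[
\Xi=\int_0^\infty\Xi_r\,r^{-2\nu}\,\frac{dr}{r}
\]
converges locally uniformly with all derivatives. For $n\ge2$ this holds because $0<\nu<\mu$. For $n=1$ we have $\nu=0$, and the convergence at infinity needs an argument. In this case, for small $a>0$,
\[
\int_M G^{1-as}\,dd^cV_a\wedge\omega=\int_M V_a\,dd^c\big(G^{1-as}\big)\wedge\omega .
\]
On a relatively compact fundamental domain $D$ we have $V_a\le C/a$. We also have $|\Delta G^{1-as}|\le Ca$, because $G$ is harmonic. So the right-hand side stays bounded as $a\to0$. Since $\Delta\|F_r\|^2=2\|dF_r\|^2$, Fatou's lemma gives
\[
\int_0^\infty\int_D\|dF_r\|^2\,\frac{dr}{r}<\infty .
\]
The same then holds on every translate of $D$, and so on every compact set. On a given compact set $f_r=0$ for large $r$. There $\Xi_r$ and its derivatives are bounded by the energy of the harmonic map $F_r$ on a slightly larger set. This proves the convergence.

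By \eqref{mellin}, the form $\Xi\wedge\omega^{n-1}$ has weight zero. Stokes' theorem and \eqref{HR} give
\[
0=\int_M d\Xi\wedge\omega^{n-1}=-c_n\int_M\Big(\int_0^\infty\|dd^cF_r\|^2\,r^{-2\nu}\,\frac{dr}{r}\Big)\,\omega^{n+1}.
\]
Hence $dd^cF_r=0$ for all $r$.
\end{proof}

\begin{theorem}\label{forced}
If $\Gamma$ has a large action without fixed points, then $g$ is conformal to a weakly integrable metric.
\end{theorem}
\begin{proof}
Let $V=V_a$, where $a=\nu$ if $n\ge2$ and $a=\mu/2$ if $n=1$. By Proposition~\ref{pluri},
\begin{equation}\label{ddcV}
-dd^cV=2\int_0^\infty\langle dF_r\wedge d^cF_r\rangle\,r^{-a}\,\frac{dr}{r}\ \ge\ 0 .
\end{equation}
This form has complex rank at most one. Indeed, for $n\ge2$ the form $d^cV\wedge dd^cV\wedge\omega^{n-1}$ has weight zero, so $\int_M(dd^cV)^2\wedge\omega^{n-1}=0$. For $n=1$ we have $\int_M(dd^c\log V)^2=0$ and $-dd^c\log V\ge-dd^cV/V$.

At a point where $dd^cV\neq0$, its kernel is thus a complex hyperplane. By \eqref{ddcV} every $dF_r$ vanishes on this hyperplane, and so does $dV$. Hence $dV\wedge dd^cV=0$ everywhere. The form $V^{1/(as)}\omega$ has weight zero, so it defines a metric on $M$ conformal to $g$. Its Lee form is a constant multiple of $d\log V$, and therefore this metric is weakly integrable.
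\end{proof}

\section{Weakly integrable LCK manifolds}
In this section and the next, the metric $g$ is weakly integrable.

\begin{theorem}\label{thmy}
There is a positive pluriharmonic function $y$ of weight $-n$.
\end{theorem}
\begin{proof}
The $(1,1)$-form $T_t=e^{-t\varphi}\,\theta\wedge\eta$ is closed and has weight $t$. Consider the open set of those $t\in\C$ for which $\Delta$ is bijective in weight $t$. Let $S$ be its connected component that contains the strip $-n<\re t<0$. For $t\in S$ there is a unique function $v_t$ of weight $t$ such that
\[
\beta_t=dd^cv_t+T_t\quad\text{satisfies}\quad\beta_t\wedge\omega^n=0,
\]
and it depends holomorphically on $t$.

By Proposition~\ref{maxp}, the set $S$ contains a segment of the line $\re t=-(n-1)/2$. On this segment $\beta_t\wedge\bar\beta_t\wedge\omega^{n-1}$ has weight zero. It is exact on $M$, because $T_t\wedge\bar T_t=0$. Hence $\beta_t=0$ on the segment by \eqref{HR}, and so on all of $S$.

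For real $t\in(-n,0)$ we have $dd^cv_t=-T_t\le0$, so $v_t\ge0$. Put $m_t=\max_Me^{t\varphi}v_t$. By the elliptic estimates, along some sequence $t\to-n$ the functions $v_t/(1+m_t)$ converge smoothly to a function $y\ge0$ of weight $-n$, and
\[
dd^cy=-\delta\,T_{-n},\qquad\delta=\lim\frac1{1+m_t}.
\]
We have $\int_Mdd^cy\wedge\omega^n=0$ and $\int_MT_{-n}\wedge\omega^n>0$, so $\delta=0$. Thus $y$ is pluriharmonic and not identically zero. It is positive by the maximum principle.
\end{proof}

Let $w$ be a holomorphic function on $\Mt$ with $\im w=y$. The form $dw$ has weight $-n$. It defines a holomorphic foliation $\cF$ of codimension one on $M$, possibly with singularities.

\begin{proposition}\label{nofirst}
Every meromorphic function $\phi$ on $M$ with $d\phi\wedge dw=0$ is constant.
\end{proposition}
\begin{proof}
Suppose not. Resolving $\phi$ and taking the Stein factorization, we get a modification $M'\to M$ and a map $\pi\colon M'\to C$ onto a curve, with connected fibres. Over the complement $C^\circ$ of a finite set, $\pi$ is a submersion and the integral $v$ of $y\omega^n$ along the fibres is positive. The closed form $d\log y$ vanishes on the fibres, so it is the pull-back of a form $\vartheta$ on $C^\circ$. From $d(y\omega^n)=d\log y\wedge y\omega^n$ we get $dv=v\vartheta$. Thus $(v\circ\pi)/y$ is locally constant on the preimage of $C^\circ$ in the universal cover of $M'$. This preimage is connected, while the function is positive and has weight $n$. This is a contradiction.
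\end{proof}

\begin{proposition}\label{bone}
If $n\ge2$, then $b_1(M)=1$.
\end{proposition}
\begin{proof}
Represent a class in $H^1(M,\R)$ by $dv$, where $v$ is a function on $\Mt$. In weight zero the operator $\Delta$ has a cokernel of dimension one. Its image does not contain $\Delta\log y$, which is nonpositive and not identically zero. So after adding to $v$ a function on $M$ and a multiple of $\log y$, we may assume that $v$ is harmonic. We have to show that $v$ is constant.

Put $f=y^{(n-1)/n}$. Since $dd^c(dv\wedge d^cv)=-(dd^cv)^2$, integration by parts and \eqref{HR} give
\[
\int_Mdd^cf\wedge dv\wedge d^cv\wedge\omega^{n-1}=c_n\int_Mf\,|dd^cv|^2\,\omega^{n+1}.
\]
The form $dd^cf$ is a negative multiple of $dy\wedge d^cy$, so both sides vanish. Thus $\partial v$ is closed and holomorphic, and $\partial v\wedge dw=0$.

Suppose that $\partial v\ne0$. Then $dw=\psi\,\partial v$ for a nonzero meromorphic function $\psi$ of weight $-n$, and $d\psi\wedge dw=0$. Write $d\psi=\phi\,dw$. The meromorphic function $\phi$ has weight zero and satisfies $d\phi\wedge dw=0$, so it is constant by Proposition~\ref{nofirst}. Hence $\psi$ is holomorphic. But then $|\psi|^{1/2}$ contradicts Proposition~\ref{maxp}$(i)$.
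\end{proof}

\section{Reduction to dimension four}
Assume that $n\ge2$. We will reach a contradiction in Theorem~\ref{inoue}.

By Proposition~\ref{bone}, the group $\chi(\Gamma)$ is generated by a number $c<1$. Forms of any weight descend to the cyclic cover $\widehat M=\Mt/\ker\chi$, on which $y$ is proper. Let $\Sigma\subset\widehat M$ be a regular level set of $y$, and put $\zeta=d^cy$.

The hypersurface $\Sigma$ embeds in $M$, and its class generates $H_{2n+1}(M,\Z)\cong\Z$. The closed form $\zeta\wedge\omega^n$ has weight zero and has positive integral over each component of $\Sigma$. So each component is a positive multiple of the generator, which shows that $\Sigma$ is connected. It also follows that
\begin{equation}\label{top}
[\zeta]\cup[\omega]\neq0\quad\text{in }H^3(\Sigma,\C).
\end{equation}
Since $\Sigma$ is homologous in $\widehat M$ to its translates,
\begin{equation}\label{flux}
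\int_\Sigma\alpha=0\quad\text{for every closed $(2n+1)$-form $\alpha$ of weight $t$ with }\re t\ne0 .
\end{equation}

The restriction of $\zeta$ to $\Sigma$ is closed and has no zeros. Its leaves are leaves of $\cF$, and they are Kähler manifolds of complex dimension $n$. By a theorem of Ghys \cite{Ghy}, a holomorphic foliation of codimension one on a compact complex manifold, possibly singular, has a nonconstant meromorphic first integral if it has infinitely many compact leaves. By Proposition~\ref{nofirst}, the periods of $\zeta$ on $\Sigma$ are therefore not all commensurable, and every leaf in $\Sigma$ is dense.

A foliation defined by a closed $1$-form is Riemannian. So we can use the leafwise Hodge theory of \cite{AK,DS} on $\Sigma$, with the measure $\zeta\wedge\omega^n$. It says that a smooth leafwise closed form $\xi$ is the sum of a smooth leafwise harmonic form $H\xi$ and of a $C^\infty$-limit of leafwise exact forms. Leafwise harmonic forms are closed and coclosed along the leaves, for both $d$ and $\db$. They are preserved by the type decomposition, by multiplication by $\omega$, and by the adjoint $\Lambda$ of this multiplication.

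\begin{proposition}\label{inject}
If $\xi$ is a closed $1$-form on $\Sigma$ and $H\xi=0$, then $[\xi]\in\C[\zeta]$.
\end{proposition}
\begin{proof}
Let $\ell_1,\ell_2$ be loops with a common base point, on which $\zeta$ has periods $A_1,A_2>0$ and $\xi$ has periods $B_1,B_2$. Such loops generate $H_1(\Sigma,\Z)$, so it is enough to show that $A_2B_1=A_1B_2$.

Build a loop $\ell$ in $N$ steps. At each step follow $\ell_1$ if the integral of $\zeta$ so far is nonpositive, and $\ell_2^{-1}$ otherwise. The integral $x(\tau)$ of $\zeta$ along $\ell$ up to time $\tau$ is bounded independently of $N$. Hence $\int_\ell\xi$ differs from
\[
N\,\frac{A_2B_1-A_1B_2}{A_1+A_2}
\]
by a bounded amount. Let $\Phi$ be the flow of a vector field on which $\zeta$ equals $1$. The path $\Phi_{-x(\tau)}(\ell(\tau))$ lies in a leaf and has length at most $CN$. The integral of $\xi$ along it differs from $\int_\ell\xi$ by a bounded amount. Along the leaves $\xi$ is a uniform limit of differentials of functions on $\Sigma$, so this integral is $o(N)$.
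\end{proof}

For a $(0,k)$-form $\alpha$ we write $\{\alpha\}=i^{k^2}\bar\alpha\wedge\alpha$. We also put
\[
\Theta=y^{-2-1/n}\,i\partial y\wedge\db y .
\]
This form is closed and semipositive, has weight $1$, and satisfies $\Theta^2=0$.

\begin{proposition}\label{adiabatic}
Let $\alpha$ be a $\db$-closed $(0,k)$-form of weight $t$, where $1\le k\le n$ and $\re t<k/2$. Put $p=(2\re t+n+1-k)/n$. Then the infimum of
\[
N(\alpha')=\int_My^p\,\{\alpha'\}\wedge\Theta\wedge\omega^{n-k}
\]
over all $\alpha'=\alpha+\db\beta$, with $\beta$ of weight $t$, is zero.
\end{proposition}
\begin{proof}
For $A>0$ consider the Kähler form $\omega_A=\omega+A\Theta$, of weight $1$, with volume form $dV_A$. Up to a positive factor, $\int_My^p|\alpha'|_A^2\,dV_A$ equals
\[
(n+1-k)\,N(\alpha')+\frac1A\,R(\alpha'),\qquad R(\alpha')=\int_My^p\,\{\alpha'\}\wedge\omega^{n+1-k}.
\]
By the Hodge theorem for the twisted Dolbeault complex on $M$, this quantity has a smooth minimizer $\alpha_A$, and $\db_A^*(y^p\alpha_A)=0$. As $A\to\infty$ the minimum tends to $(n+1-k)\inf N$. Therefore
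\begin{equation}\label{Rzero}
R(\alpha_A)/A\longrightarrow0 .
\end{equation}

We use Siu's $\partial\db$-Bochner formula \cite{Siu82}. For a real function $\psi$ it reads
\begin{multline*}
\Big(i\partial\db\big(e^\psi\{\alpha_A\}\big)-e^\psi\,i\partial\db\psi\wedge\{\alpha_A\}\Big)\wedge\frac{\omega_A^{n-k}}{(n-k)!}\\
=e^{-\psi}\Big(|\partial(e^\psi\alpha_A)|_A^2-|\db_A^*(e^\psi\alpha_A)|_A^2\Big)\,dV_A .
\end{multline*}
Since $\re t<k/2$, we have $p-1/n<1$. So we can choose $0<q<1$ and $b\ge0$ with $q-b=p-1/n$. Take $e^\psi=y^{-b}$, multiply the formula by $y^q$, and integrate by parts over $M$. We have
\[
i\partial\db y^q=-q(1-q)\,y^{q+1/n}\Theta,\qquad i\partial\db\psi=b\,y^{1/n}\Theta,\qquad\Theta\wedge\omega_A=\Theta\wedge\omega .
\]
Moreover $\db_A^*(y^{-b}\alpha_A)=(p+b)\,y^{-b-1}\iota\alpha_A$, where $\iota$ is the $\omega_A$-adjoint of multiplication by $\db y$. We obtain
\[
\frac{q(1-q)+b}{(n-k)!}\,N(\alpha_A)\le(p+b)^2\int_My^{p-2-1/n}\,|\iota\alpha_A|_A^2\,dV_A .
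\]

At a given point choose an $\omega$-unitary coframe $e_0,\dots,e_n$ with $\Theta=m\,ie_0\wedge\bar e_0$. Write $\alpha_A=\bar e_0\wedge\alpha_1+\alpha_2$, where $\alpha_1$ and $\alpha_2$ do not involve $\bar e_0$. With the norm and the volume form $dV$ of $\omega$ on the right, we get
\[
y^{-2-1/n}\,|\iota\alpha_A|_A^2\,dV_A=\frac{m}{1+Am}\,|\alpha_1|^2\,dV\le\frac1A\,|\alpha_A|^2\,dV .
\]
Thus $N(\alpha_A)\le CR(\alpha_A)/A$, and \eqref{Rzero} finishes the proof.
\end{proof}

\begin{proposition}\label{low}
Let $\xi$ be a closed $k$-form of weight $t$, with $\re t<k/2$.
\begin{enumerate}[$(i)$]
\item If $k=1$, then $[\xi]\in\C[\zeta]$ in $H^1(\Sigma,\C)$.
\item If $k=2$, then $[\zeta]\cup[\xi]=0$ in $H^3(\Sigma,\C)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Nearby level sets of $y$ are isotopic to $\Sigma$, so we may replace $\Sigma$ by any of them. Apply Proposition~\ref{adiabatic} to $\xi^{0,k}$. By Fubini's theorem, on almost every nearby level set the restriction of $\xi^{0,k}$ to the leaves is an $L^2$-limit of leafwise $\db$-exact forms. These forms are orthogonal to the harmonic ones, so $(H\xi)^{0,k}=0$. The same argument for $\bar\xi$ gives $(H\xi)^{k,0}=0$. For $k=1$ we conclude by Proposition~\ref{inject}.

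Let $k=2$, so that $H\xi$ has type $(1,1)$. By \eqref{flux},
\[
\int_\Sigma\zeta\wedge\xi\wedge\omega^{n-1}=0,\qquad\int_\Sigma\zeta\wedge\xi\wedge\bar\xi\wedge\omega^{n-2}=0,
\]
since the integrands have weights $t-1$ and $2\re t-2$. In both integrals we may replace $\xi$ by $H\xi$. The function $\Lambda H\xi$ is constant along the dense leaves, so it vanishes by the first equality. The second equality and the Hodge--Riemann relation on the leaves now give $H\xi=0$. Hence $\zeta\wedge\xi$ is a limit of exact forms on $\Sigma$, and so it is exact.
\end{proof}

\begin{theorem}\label{inoue}
A compact strict weakly integrable LCK manifold is an Inoue surface, possibly blown up.
\end{theorem}
\begin{proof}
Suppose that $n\ge2$, and let $\sigma$ be a field automorphism of $\C$. It acts on cohomology with complex coefficients and preserves cup products. The group $H^\bullet_{t\theta}(M)$ is computed by the cochains on $\widehat M$ that the generator of the deck group multiplies by $c^t$, and we can apply $\sigma$ to their values. Write $\sigma(c)=c^{t}$. Then the classes $\sigma[\omega]$ and $\sigma[\zeta]$ on $\Sigma$ are restrictions of closed forms of weights $t$ and $-nt$.

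Assume that $\re t<1$. Then $[\zeta]\cup\sigma[\omega]=0$ by Proposition~\ref{low}, so $\sigma^{-1}[\zeta]\cup[\omega]=0$. Let $\xi$ represent $\sigma^{-1}[\zeta]$. We get $\omega\wedge H\xi=H(\omega\wedge\xi)=0$. As the leaves have complex dimension $n\ge2$, this implies $H\xi=0$. By Proposition~\ref{inject}, the class $\sigma^{-1}[\zeta]$ is a nonzero multiple of $[\zeta]$, which contradicts \eqref{top}.

Therefore $\re t\ge1$ for every $\sigma$. In particular $\re(-nt)<1/2$, and Proposition~\ref{low} gives $\sigma[\zeta]\in\C[\zeta]$. So the ratios of the periods of $\zeta$ on $\Sigma$ are fixed by all automorphisms of $\C$, and hence they are rational. We have seen that this is impossible. Thus $n=1$.

The surface $M$ is not Kähler \cite{Vai}, so its algebraic dimension is at most one. If it were one, $M$ would have an elliptic fibration. The positive pluriharmonic function $y$ is constant on the lifts of the smooth fibres, and this would contradict Proposition~\ref{nofirst}. Hence the algebraic dimension is zero, and then $b_1(M)=1$ by the classification of surfaces \cite{BHPV}. So $y$ is defined on an infinite cyclic cover. Brunella \cite{Bru} proved that a compact surface of algebraic dimension zero is an Inoue surface, possibly blown up, if an infinite cyclic cover carries a nonconstant positive pluriharmonic function that the deck transformations multiply by constants. This finishes the proof.
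\end{proof}

\section{The fixed point theorem}

\begin{theorem}\label{main}
For a compact strict LCK manifold $(M^{2n+2},J,g)$, the following conditions are equivalent.
\begin{enumerate}[$(i)$]
\item The group $\pi_1(M)$ has a large action on a Hilbert space without fixed points.
\item $H^1_{t\theta}(M)\ne0$ for some $t$ with $\re t<0$ and $\re t\le-(n-1)/2$.
\item The metric $g$ is conformal to a weakly integrable metric.
\item $M$ is an Inoue surface, possibly blown up.
\end{enumerate}
In particular, if $n\ge2$, then every action of exponent $s\ge(n-1)/2$ has a fixed point.
\end{theorem}
\begin{proof}
A primitive on $\Mt$ of a closed $1$-form of weight $t$ is equivariant for an affine action on $\C$ of exponent $-\re t$. This action has a fixed point if and only if the class of the form in $H^1_{t\theta}(M)$ vanishes. Thus $(ii)$ implies $(i)$. The implications $(i)\Rightarrow(iii)\Rightarrow(iv)$ are Theorems~\ref{forced} and~\ref{inoue}.

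Assume $(iv)$. An Inoue surface is a quotient of $\{\im w>0\}\times\C$ and has $b_1=1$. So the function $y=\im w$ has some real weight $t\ne0$. The identity $\int_Mdd^c(y^{-1/t})\wedge\omega=0$ forces $t=-1$. Since $\int_Md\log y\wedge d^cy\wedge\omega>0$, the class of $d^cy$ in $H^1_{-\theta}(M)$ is nonzero. This gives $(ii)$.
\end{proof}

\begin{corollary}\label{vanishing}
Suppose that $M$ is not an Inoue surface or a blow-up of one, and let $W$ be a unitary flat bundle on $M$.
\begin{enumerate}[$(i)$]
\item If $\re t<0$ and $\re t\le-(n-1)/2$, then $H^1_{t\theta}(M,W)=0$.
\item If $\re t<-(n-1)/4$, then every closed holomorphic $W$-valued $1$-form of weight $t$ vanishes.
\end{enumerate}
\end{corollary}
\begin{proof}
As above, a primitive $h$ of a closed $W$-valued form of weight $t$ is equivariant for an action of exponent $-\re t$. In both cases the action is large, so it has a fixed point. After subtracting this point, $h$ has weight $t$, which proves $(i)$. In case $(ii)$ the map $h$ is holomorphic. Hence $\|h\|^\delta$ is subharmonic for all $\delta>0$, and Proposition~\ref{maxp}$(i)$ with small $\delta$ gives $h=0$.
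\end{proof}

Kanda \cite{Kan} conjectured that multiplication by $\Omega^{n+1-k}$ is an isomorphism from $H^k_{t\theta}(M)$ onto $H^{2n+2-k}_{-t\theta}(M)$ for $t=(k-n-1)/2$. The next result settles the case $k=1$.

\begin{corollary}
On every compact strict LCK manifold $M^{2n+2}$,
\[
H^1_{-n\theta/2}(M)=H^{2n+1}_{n\theta/2}(M)=0 .
\]
\end{corollary}
\begin{proof}
The two groups are dual, and the first depends only on $\Gamma$ and $\chi$. By Theorem~\ref{main} we need only consider Inoue surfaces. Let $c<1$ generate $\chi(\Gamma)$. The eigenvalues of the monodromy on the first cohomology of the cyclic cover have absolute values $c^{-1},c^{1/2},c^{1/2}$ or $c^{-1},c$, according to the type of the surface (see \cite{Oti}). So $c^{-1/2}$ is not an eigenvalue, and the Wang sequence gives the claim.
\end{proof}

Theorem~\ref{main} also applies to actions by similarities on a complete metric space $X$ that embeds isometrically in a Hilbert space. Such an action extends to the closed affine span of $X$. A fixed point in the span is the limit of the orbit of any point of $X$ under a contraction, so it lies in $X$. By Schoenberg's criterion \cite{Sch}, this covers all ultrametric spaces, as well as $(X,\sqrt d)$ for any real tree $(X,d)$.

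\begin{corollary}\label{monodromy}
Suppose that $n\ge2$ and that $\chi(\Gamma)$ is generated by $c=\chi(\tau)<1$. Then $H_1(\ker\chi,\Q)$ has finite dimension. Every eigenvalue $\lambda$ of the conjugation by $\tau$ on this space is an algebraic integer and satisfies
\[
|\lambda|<c^{-(n-1)/2}.
\]
\end{corollary}
\begin{proof}
Let $K$ be a field, and let $b\colon\ker\chi\to K$ be a nonzero homomorphism with $b(\tau\gamma\tau^{-1})=\lambda b(\gamma)$. Let $\ker\chi$ act on $K$ by the translations $b$, and let $\tau$ act by multiplication by $\lambda$. This is an action of $\Gamma$ without fixed points. For $K=\C$, Theorem~\ref{main} gives $|\lambda|<c^{-(n-1)/2}$.

The space $H_1(\ker\chi,\Q)$ is a finitely generated $\Q[\tau^{\pm1}]$-module. A free summand would provide such a $b$ for every $\lambda\ne0$, so the dimension is finite.

If an eigenvalue $\lambda$ is not an algebraic integer, then $|\lambda|_v>1$ for some non-archimedean absolute value of $\Q(\lambda)$. Take for $K$ the completion, with the ultrametric $|x-x'|_v^N$. The exponent of the action is proportional to $N$, and for large $N$ this contradicts Theorem~\ref{main}.
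\end{proof}

The expansion need not be visible in homology.

\begin{corollary}
Let $Y$ be the mapping torus of a pseudo-Anosov map with dilatation $\lambda$, and let $u\in H^1(Y,\Z)$ be the class of the fibration. Suppose that $n\ge2$, that $f\colon M\to Y$ is surjective on fundamental groups, and that $[\theta]=t\,f^*u$. Then
\[
|t|>\frac{\log\lambda}{n-1}.
\]
\end{corollary}
\begin{proof}
The group $\pi_1(Y)$ acts on the completed real trees dual to the two invariant measured foliations. These actions have no fixed points, and they are by homotheties of ratios $\lambda^{u}$ and $\lambda^{-u}$. For the metric $\sqrt d$, one of the two resulting actions of $\Gamma$ has exponent $\log\lambda/(2|t|)$. By Theorem~\ref{main}, this exponent is less than $(n-1)/2$.
\end{proof}

\section{Final remarks}
We do not know whether the constants in Definition~\ref{large} are optimal for compact manifolds. The constant $(n-1)/4$ does occur on a unimodular Lie group. For $n\ge2$ consider the domain
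\[
\{(w,z_0,z)\in\C\times\C\times\C^{n-1}: y=\im w-|z_0|^2>0\},
\]
with the Kähler form $\omega=dd^c\big(y^{-2/(n-1)}+|z|^2\big)$. The Heisenberg group, the translations in $z$ and the dilations
\[
(w,z_0,z)\mapsto(\lambda^2w,\lambda z_0,\lambda^{-2/(n-1)}z)
\]
generate a simply transitive unimodular group of homotheties. The corresponding invariant LCK metric is not integrable, and $dz_0$ has weight $-(n-1)/4$.

The argument of Section~3 applies a nonlinear map to the primitive of a $1$-form, so it is confined to degree one. Kanda's conjecture in higher degrees remains open, as does the analogue of Corollary~\ref{monodromy} for the higher homology of the cyclic cover.

\end{document}
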